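\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}

\title[Rational curves on K3 surfaces of genus 3 and 4]
{Monodromy of rational curves on K3 surfaces\\ of genus 3 and 4: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{K3 surfaces, rational curves, monodromy, Severi varieties}
\subjclass[2020]{Primary 14J28; Secondary 14N10, 14H20}

\begin{document}

\begin{abstract}
A general quartic surface has $3200$ rational hyperplane sections, and a general
sextic $K3$ surface in $\PP^4$ has $25650$. Monodromy acts on them as the full
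symmetric group, by work of Zhan in the first case and of Saini in both. We give
one short proof for the two cases. It uses a dimension estimate for rational
curves on a plane or a quadric, an interpolation argument, and the local
deformations of a cusp.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

All varieties in this note are complex. A curve, possibly reducible or
non-reduced, is called \emph{rational} if each of its components has geometric
genus $0$. A \emph{cusp} is always an ordinary cusp.

Write $\mathfrak B_g$ for the moduli space of $K3$ surfaces $S$ with a primitive
polarization $\mathcal L$ of degree $2g-2$. On a general such surface, the number
$n_g$ of rational members of $|\mathcal L|$ is determined by
\[
\sum_{g\ge 0} n_gq^g=\prod_{k\ge 1}(1-q^k)^{-24}
=1+24q+324q^2+3200q^3+25650q^4+\cdots .
\]
This is the formula of Yau and Zaslow \cite{YZ}, established by Beauville
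\cite{Be} and Chen \cite{Ch2}. Moving $(S,\mathcal L)$ around loops in a small
Zariski open subset of $\mathfrak B_g$ permutes these curves, and the
permutations obtained form the monodromy group $\Gamma_g\subseteq S_{n_g}$.

When $g=2$ the curves correspond to the bitangents of a plane sextic, and
$\Gamma_2=S_{324}$ by a theorem of Harris \cite{Ha}. Chen \cite{Ch1} conjectured
that $\Gamma_g$ is always transitive, and Ciliberto and Dedieu \cite{CD} proved
this for $3\le g\le 11$, $g\ne 10$. Our aim is a short proof of the following
theorem of Saini \cite{Sa}. The case $g=3$ was first obtained by Zhan \cite{Zh}.

\begin{theorem}[Main Theorem]\label{main}
We have $\Gamma_3=S_{3200}$ and $\Gamma_4=S_{25650}$.
\end{theorem}

The framework is the one that Saini and Zhan adapted from \cite{Ha}. One studies
the surfaces with a prescribed hyperplane section, and obtains a transposition
from a section with one cusp and $g-1$ nodes. From \cite{Sa} we also take the idea
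of fixing a second hyperplane and describing the rational curves in it by
interpolation. The proof becomes shorter for three reasons.

First, one estimate (Lemma \ref{bound}) applies to rational curves with arbitrary
singularities, and hence, component by component, to reducible and non-reduced
curves. It replaces the separate parameter counts for reducible sections and for
each type of singularity in \cite{Sa,Zh}. It is a genus $0$ variant of the
estimates of Caporaso and Harris \cite[\S2]{CH}, whose method goes back to
Zariski; see also \cite[Lecture III]{BCD}. We include a proof, since we need it on
quadric cones and relative to singular conics.

Second, we read off the transposition from the equation $4a^3+27c^2=0$. This uses
versal deformations and adjoint conditions, in the manner of \cite{DH} and
\cite{FGS}. We therefore need neither Beauville's multiplicities, nor the
integrality of all hyperplane sections, nor the parameter space of canonical
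rational curves built in \cite[\S3.2]{Sa}.

Third, transitivity needs no proof of its own, because our transposition moves a
curve whose stabilizer is transitive on all the other curves. The results of
\cite{Be,Ch2} enter only through the numerical values of $n_3$ and $n_4$.

Section 2 fixes notation and states two propositions that imply the theorem.
Section 3 concerns rational curves on a plane or a quadric. Section 4 proves the
propositions and the theorem, for both genera at once.

\section{Outline of the proof}

\subsection{K3 surfaces}
If $g=3$, put $T=\PP^3$ and $d=4$. If $g=4$, let $T\subset\PP^4$ be a smooth
quadric and put $d=3$. In both cases $\omega_T=\OO_T(-d)$. Let
$W\subset H^0(T,\OO(d))$ be the open set of those $F$ whose zero scheme $S_F$ is a
smooth surface. Then $(S_F,\OO(1))$ is a polarized $K3$ surface of genus $g$, and
the general point of $\mathfrak B_g$ arises in this way \cite{SD}. A hyperplane
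section $C$ of $S_F$ has degree $2g-2$ and arithmetic genus $g$, and
$\omega_C=\OO_C(1)$.

\subsection{The monodromy group}
Consider the set
\[
J=\{(F,H)\in W\times(\PP^g)^\vee \mid S_F\cap H\text{ is rational}\}
\]
with its projections $\pi:J\to W$ and $\eta:J\to(\PP^g)^\vee$. A limit of rational
curves is rational \cite[II.2]{Ko}, so $J$ is closed; we give it the reduced
structure. A $K3$ surface is not covered by rational curves, so $\pi$ is finite.
Choose a dense open set $U\subset W$ over which $\pi$ is \'etale, necessarily of
degree $n_g$, and let $\Pi_g$ be the monodromy group of this covering. The covering
is generically the pullback of the one that defines $\Gamma_g$. Hence
$\Pi_g\subseteq\Gamma_g$, and it suffices to show that $\Pi_g=S_{n_g}$.

\subsection{A stabilizer and a transposition}

\begin{definition}[Admissible pair]
A pair $(F,H)\in W\times(\PP^g)^\vee$ is admissible if
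\begin{enumerate}
\item the surface $X=T\cap H$ is smooth and the curve $C=S_F\cap H$ is integral;
\item when $g=4$, for every $p\in C$ at least one of the two lines of $X$ through
$p$ meets $C$ with multiplicity at most $2$ at $p$.
\end{enumerate}
\end{definition}

Admissibility depends only on $H$ and $C$, and (2) is automatic at smooth points
of $C$. Admissibility is an open condition, because the failure of (2) is a closed
condition on $(F,H,p)$ and $p$ ranges over a projective variety. We shall prove
the following two statements.

\begin{prop}\label{stab}
Let $(F,H)\in\pi^{-1}(U)$ be admissible. Then its stabilizer in $\Pi_g$ acts
transitively on the remaining points of $\pi^{-1}(F)$.
\end{prop}

\begin{prop}\label{transp}
For some $F\in U$, the group $\Pi_g$ contains a transposition of two admissible
points of $\pi^{-1}(F)$.
\end{prop}

Conjugating this transposition by the stabilizer will give generators of
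$S_{n_g}$.

\section{Preliminaries}\label{prelim}

In this section $X$ is any hyperplane section of $T$, that is, a plane, a smooth
quadric or a quadric cone. Fix a reduced hyperplane section $L$ of $X$. It is a
line, a smooth conic or a pair of distinct lines. Fix also a section
$\phi\in H^0(L,\OO(d))$ whose zero scheme $Z$ is finite, and hence of length
$2g-2$.

For a curve $C\subset X$, let $\beta(C)$ be the number of branches of
$C_{\mathrm{red}}$ at the singular point of $L$. If $L$ is smooth, put
$\beta(C)=0$.

\subsection{A dimension estimate}

\begin{lemma}\label{bound}
Let $B$ be an irreducible family of distinct integral rational curves of degree
$m$ on $X$, each meeting $L$ only at points of $Z$. Let $C$ be a general member.
Then
\[
\dim B\le (d-2)m-1+\beta(C).
\]
If equality holds, $m=2g-2$, and $X$ and $L$ are smooth, then every singular point
of $C\setminus L$ is a node.
\end{lemma}

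\begin{proof}
Let $Y$ be the blow-up of the vertex if $X$ is a cone, and $Y=X$ otherwise. The
pullback $D$ of $L$ to $Y$ is reduced with normal crossings; if $L$ contains the
vertex, $D$ is a chain of three curves. In all cases $\omega_Y$ is the pullback of
$\omega_X=\OO_X(1-d)$, so $\omega_Y(D)=\OO_Y(2-d)$.

After taking strict transforms and shrinking $B$, we may regard $B$ as a smooth
subvariety of a linear system on $Y$. Replace it by a small analytic neighbourhood
of the general point $s_0=[C]$. By generic smoothness, the normalizations of the
curves form a holomorphic map $\Phi:\PP^1\times B\to Y$, the set $\Phi^{-1}(D)$ is
a disjoint union of sections, and the singular points of the curves and their
preimages vary holomorphically.

Put $f=\Phi(\cdot,s_0)$. Given $v\in T_{s_0}B$ and a local generator $\Omega$ of
$\omega_Y(D)$, contract $\Phi^*\Omega$ with $v$ and restrict to
$\PP^1\times\{s_0\}$. The result is the $1$-form
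\[
\Omega(\partial_v\Phi,f')\,dt .
\]
It is linear in $\Omega$, so it defines a meromorphic section $\sigma_v$ of
$\omega_{\PP^1}\otimes f^*\OO_Y(d-2)$, a line bundle of degree $(d-2)m-2$.

The linear map $v\mapsto\sigma_v$ is injective. Indeed, if $\sigma_v=0$, then
$\partial_v\Phi$ is tangent to $C$ at a general point. Let $G_s$ be an equation of
the curve $s\in B$. Differentiating $G_s(\Phi(t,s))=0$ shows that $\partial_vG$
vanishes on $C$. So $\partial_vG$ is a multiple of $G_{s_0}$, which means that
$v=0$.

Next we bound the poles of $\sigma_v$. Near a point of $f^{-1}(D)$, choose the
fibre coordinate $t$ so that $\Phi^{-1}(D)=\{t=0\}$ as a set. In coordinates
centred at the image point we may take
\[
\Omega=dx\wedge\frac{dy}{y}\quad\text{if }D=\{y=0\},\qquad
\Omega=\frac{dx}{x}\wedge\frac{dy}{y}\quad\text{if }D=\{xy=0\}.
\]
Each logarithmic factor pulls back to $k\,dt/t$ plus a regular form, for some
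integer $k$. So $\Phi^*\Omega$ has at most a simple pole. Suppose that the point
maps to a smooth point of $L$. Then we are in the first case, and $\Phi$ is
constant on $\{t=0\}$ because $Z$ is finite. Thus $\Phi^*x=tu$ with $u$ regular,
and $d(tu)\wedge dt/t=du\wedge dt$ has no pole.

So $\sigma_v$ is regular except for at most simple poles at $\beta(C)$ fixed
points. We obtain an injection
\[
T_{s_0}B\hookrightarrow H^0(\PP^1,M),\qquad \deg M=(d-2)m-2+\beta(C)\ge -1,
\]
and the inequality follows.

Under the hypotheses of the last assertion, this injection is bijective and
$\deg M\ge4$. The values of $\sigma_v$ at any three points can therefore be
prescribed. Let $p\notin L$ be a singular point of $C$, moving as $p(s)$, and let
$t_1,\dots,t_k$ be distinct points of $f^{-1}(p)$, where $1\le k\le3$.
Differentiating $\Phi(t_j(s),s)=p(s)$ gives
\[
\sigma_v(t_j)=\Omega\bigl(\partial_vp,f'(t_j)\bigr)\,dt .
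\]
A linear relation among the vectors $f'(t_j)$ would give one among these values.
So the vectors $f'(t_j)$ are independent in the plane $T_pY$. Hence $C$ has at most
two branches at $p$, and they are smooth and transverse.
\end{proof}

\subsection{Rational curves through a finite subscheme}

Let
\[
A=\{G\in H^0(X,\OO(d))\mid G|_L=\phi\}.
\]
We identify $A$ with the set of curves in $|\OO_X(d)|$ that cut out $Z$ on $L$. It
is an affine space under $H^0(X,\OO(d-1))$, of dimension $10$ if $g=3$ and $9$ if
$g=4$. In both cases
\begin{equation}\label{dimA}
\dim A-g=(d-2)(2g-2)-1 .
\end{equation}
Let $R\subset A$ be the closed subset of rational curves.

\begin{lemma}\label{R}
\leavevmode
\begin{enumerate}
\item If $B\subseteq R$ is an irreducible subvariety with general member $C$, then
$\codim_AB\ge g-\beta(C)$.
\item Suppose that $X$ and $L$ are smooth and $Z$ is reduced. Then $R$ has at most
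one component of codimension $g$ in $A$, and the general member of such a
component is integral and nodal.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $C_1,\dots,C_r$ be the components of $C_{\mathrm{red}}$, of degrees
$m_1,\dots,m_r$. Over a finite cover of an open subset of $B$, each $C_j$ moves in
a family to which Lemma \ref{bound} applies. The components determine $C$ up to
finitely many choices, and $\sum m_j\le 2g-2$. By \eqref{dimA},
\[
\dim B\le (d-2)\sum_j m_j-r+\beta(C)\le \dim A-g+\beta(C).
\]

(2) Here $\beta=0$. For a component $B$ of codimension $g$, both inequalities
above are equalities. So $r=1$ and $m_1=2g-2$, that is, $C$ is integral. It is
nodal away from $L$ by Lemma \ref{bound}, and smooth along $L$ because $Z$ is
reduced. It remains to show that the open subset $R^\circ\subseteq R$ of integral
curves is irreducible or empty.

Write $Z=\{p_1,\dots,p_{2g-2}\}$. If $X=\PP^2$, let $E$ be the vector space of
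triples of polynomials in $t$ of degree at most $4$. If $X=\PP^1\times\PP^1$, let
an element of $E$ consist of two pairs of polynomials of degree at most $3$. Let
$E^\circ\subset E$ be the open set of elements that define a map $f:\PP^1\to X$
birational onto a member of $|\OO_X(d)|$. Sending $f$ to its image maps the variety
\[
I=\{(t_1,\dots,t_{2g-2},f)\in\mathbb C^{2g-2}\times E^\circ\mid
f(t_i)=p_i\text{ for all }i\}
\]
onto $R^\circ$. For fixed $(t_i)$, each condition $f(t_i)=p_i$ consists of two
homogeneous linear equations on $E$. We claim that these $4g-4$ equations are
independent whenever they have a solution in $E^\circ$. Note that the $t_i$ are
then distinct.

For $g=3$ the claim is Lagrange interpolation. For $g=4$ there are six equations
on each of the two pairs. Let $(u,w)$ be one of the pairs of a solution in
$E^\circ$. It defines a map of degree $3$, so $u$ and $w$ are coprime and one of
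them has degree $3$. For any solution $(\tilde u,\tilde w)$ of the same six
equations, the polynomial $u\tilde w-w\tilde u$ has degree at most $6$ and vanishes
at every $t_i$. It is therefore a scalar multiple of $\prod_i(t-t_i)$, and it is
zero only if $(\tilde u,\tilde w)$ is a scalar multiple of $(u,w)$. So the
solutions form a space of dimension at most $2=8-6$, which proves the claim.

Over the open subset of $\mathbb C^{2g-2}$ where the equations are independent,
their solutions form a vector bundle. By the claim, $I$ is an open subset of this
bundle. Hence $I$ and $R^\circ$ are irreducible or empty.
\end{proof}

\section{The cases $g=3$ and $g=4$}

\subsection{Preliminary lemmas}

\begin{lemma}[Surfaces with a given hyperplane section]\label{key}
Let $(F_0,H)$ be admissible, let $X=T\cap H$, and put
\[
W'=\{F\in W\mid F|_X=F_0|_X\},\qquad
J'=\{(F,H')\in J\mid F\in W',\ H'\ne H\}.
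\]
Then $J'$ has at most one irreducible component of dimension $\dim W'$. At a
general point $(F,H')$ of such a component, the curve $S_F\cap H'$ is integral and
nodal.
\end{lemma}

\begin{proof}
Let $C=S_{F_0}\cap H$ and let $h$ be an equation of $H$. The set $W'$ is open and
dense in the affine space $F_0+h\cdot H^0(T,\OO(d-1))$.

Fix $H'\ne H$, and put $X'=T\cap H'$, $L=X\cap H'$ and $Z=C\cap H'$. The curve $L$
is reduced, since $X$ is a plane or a smooth quadric. The scheme $Z$ is finite,
since $C$ is integral and $\deg C>\deg L$. So Section \ref{prelim} applies to
$X'$, $L$ and $\phi=F_0|_L$, and gives spaces $R_{H'}\subset A_{H'}$. Since
$H^0(T,\OO(d-1))$ surjects onto $H^0(X',\OO(d-1))$, the map
\[
\rho:W'\to A_{H'},\qquad F\mapsto F|_{X'},
\]
is the restriction of a surjective affine-linear map. The fibre of $J'$ over $H'$
is $\rho^{-1}(R_{H'})$.

We first bound $\beta(C')$ for $C'=S_F\cap H'$ with $F\in W'$. Suppose that
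$\beta(C')>0$. Then $g=4$, the conic $L$ consists of two lines $L_1,L_2$ meeting at
a point $p\in C$, and $H'$ lies in the pencil of hyperplanes containing the tangent
plane of $X$ at $p$. We have $\beta(C')\le\mult_pC'$. If $X'$ is smooth at $p$, we
also have
\[
\mult_pC'\le\ord_p(F|_{L_i})=(C\cdot L_i)_p\qquad(i=1,2).
\]
There are three possibilities.
\begin{itemize}
\item Both $X'$ and $C$ are smooth at $p$. One of the lines is transverse to $C$,
so $\beta(C')=1$. Such $H'$ depend on at most two parameters.
\item $X'$ is smooth at $p$ and $C$ is singular there. Then $\beta(C')\le2$ by
admissibility. Such $H'$ lie in finitely many pencils.
\item $X'$ is singular at $p$, so $H'$ is the tangent hyperplane of $T$ at
$p\in C$. Such $H'$ depend on one parameter. The local equation of $X'$ in $T$
begins with a nondegenerate quadratic form in three variables, which cannot vanish
on the tangent plane of the smooth surface $S_F$. So $\beta(C')\le\mult_pC'=2$.
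\end{itemize}
Thus a value $\beta>0$ occurs only if $g=4$ and $\beta\le 2$, and only for $H'$ in
a set of dimension at most $3-\beta$.

Now let $K$ be a component of $J'$ of dimension $\dim W'$. Put $e=\dim\eta(K)$, and
let $\beta$ be the value of $\beta(C')$ at a general point of $K$. Take a general
$H'\in\eta(K)$ and a component $K_1$ of the fibre of $K$ over $H'$, and let
$B\subseteq R_{H'}$ be the closure of $\rho(K_1)$. Lemma \ref{R}(1) gives
\begin{equation}\label{chain}
g\ \ge\ e=\codim_{W'}K_1\ \ge\ \codim_{A_{H'}}B\ \ge\ g-\beta .
\end{equation}
If $\beta>0$, this contradicts $e\le 3-\beta$. So $\beta=0$, and equality holds
throughout \eqref{chain}.

In particular $H'$ is a general hyperplane, so $X'$ and $L$ are smooth and $Z$ is
reduced. By Lemma \ref{R}(2), $B$ is the unique component of $R_{H'}$ of
codimension $g$, and its general member is integral and nodal. The set
$\rho^{-1}(B)$ is irreducible of codimension $g$, so it equals $K_1$. The fibre of
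$K$ over a general hyperplane is therefore independent of $K$, and $K$ is unique.
\end{proof}

We recall the versal deformations of a node and a cusp \cite[\S II.1]{GLS}. Every
deformation of one of these singularities is induced, by a holomorphic map on the
base, from
\[
xy=c\qquad\text{or}\qquad y^2=x^3+ax+c
\]
respectively. For a first-order deformation $u+\varepsilon\psi=0$ of the curve
$u=0$ in a smooth surface, the derivative of this map is the class of $\psi$ in
$\mathbb C\{x,y\}/(u,u_x,u_y)$. This algebra has basis $1$ for the node and $1,x$
for the cusp. In particular, $dc=0$ if and only if $\psi$ vanishes at the singular
point. If this holds at a cusp, then $da=0$ if and only if $d\psi$ vanishes on the
cuspidal tangent direction.

\begin{lemma}[Local structure of $\pi$]\label{local}
Let $(F_0,H_0)\in J$, and suppose that $C=S_{F_0}\cap H_0$ is integral.
\begin{enumerate}
\item If $C$ is nodal, then $\pi$ is a local isomorphism at $(F_0,H_0)$.
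\item Suppose that $C$ has $g-1$ nodes and one cusp, and that $T\cap H_0$ is
smooth. Then near $(F_0,H_0)$ the space $J$ is isomorphic over $W$ to a
hypersurface $P(F,c)=0$ in $W\times\mathbb C$, where $P$ is a Weierstrass
polynomial of degree $2$ in $c$ that is irreducible at $(F_0,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $C$ has $g$ singular points $p_1,\dots,p_g$. In case (2) let $p_g$ be
the cusp. The curves $S_F\cap H$ deform these singularities. This gives holomorphic
functions $c_1,\dots,c_g$ near $(F_0,H_0)$ on $W\times(\PP^g)^\vee$, and in case
(2) also a function $a$. A nearby curve is integral of arithmetic genus $g$. It has
at most one singular point near each $p_i$, a node or a cusp, and none elsewhere.
So it is rational if and only if it is singular near every $p_i$. Hence $J$ is
locally the zero set of
\[
c_1,\dots,c_g\quad\text{in case (1)},\qquad
c_1,\dots,c_{g-1},\ 4a^3+27c_g^2\quad\text{in case (2)}.
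\]

A section of $\omega_C=\OO_C(1)$ that vanishes at all the $p_i$ is a regular
$1$-form on the normalization $\PP^1$, and so is zero. As $C$ spans $H_0$, no
nonzero linear form on $H_0$ vanishes at all the $p_i$. In particular these $g$
points are linearly independent. Now a tangent vector to $(\PP^g)^\vee$ at $H_0$ is
a linear form on $H_0$, and this form is the function $\psi$ for the corresponding
deformation of $C$ in $S_{F_0}$. So $dc_1,\dots,dc_g$ have no common kernel on
$T_{H_0}(\PP^g)^\vee$. Therefore $(F,c_1,\dots,c_g)$ are local coordinates on
$W\times(\PP^g)^\vee$, and (1) follows.

For (2), choose a linear form $\ell$ that vanishes at $p_g$ but not on the cuspidal
tangent line, and a linear form $\ell'$ that vanishes at $p_1,\dots,p_{g-1}$ but
not at $p_g$. The tangent vector $(F_0+\varepsilon\,\ell\ell'^{\,d-1},H_0)$ deforms
$C$ in the smooth surface $T\cap H_0$. On this vector all the $dc_i$ vanish and
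$da$ does not. So $a$ and $c=c_g$ are part of a coordinate system on the manifold
$c_1=\dots=c_{g-1}=0$, and $4a^3+27c^2$ is an irreducible germ there. In the
coordinates $(F,c)$ on the same manifold, the restriction of this germ to $F=F_0$
is $27c^2+O(c^3)$. The Weierstrass preparation theorem now gives $P$.
\end{proof}

\begin{lemma}[Existence of a cuspidal section]\label{exist}
There is an admissible pair $(F_0,H_0)\in J$ such that $S_{F_0}\cap H_0$ has $g-1$
nodes and one cusp.
\end{lemma}

\begin{proof}
Choose $H_0=\{h=0\}$ with $X=T\cap H_0$ smooth. We first construct the curve
$C\subset X$. Take a smooth plane conic that avoids the vertices of the coordinate
triangle, is tangent to one side and is transverse to the other two. The standard
quadratic transformation contracts the sides, and carries the conic to an integral
rational quartic $Q$ with one cusp and two nodes. For $g=3$ take $C=Q$.

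For $g=4$, let $\Lambda$ be a general line, meeting $Q$ in $q_1,\dots,q_4$. Blow up
$q_1$ and $q_2$ and contract the strict transform of $\Lambda$. The resulting
surface is $\PP^1\times\PP^1\cong X$, with rulings given by the pencils of lines
through $q_1$ and $q_2$. The quartic becomes a curve $C$ of type $(3,3)$ with one
new node, obtained by identifying $q_3$ and $q_4$.

We check condition (2) of admissibility. Since $q_1$ is general on $Q$, the line
joining it to a singular point of $Q$ meets $Q$ there with multiplicity $2$. The
exceptional curve over $q_1$ becomes a line of $X$ through the new node. This line
also meets $C$ at a second point, given by the tangent direction of $Q$ at $q_1$.
So it meets $C$ with multiplicity at most $2$ at the node.

In both cases, extend an equation of $C$ to $F_1\in H^0(T,\OO(d))$, and put
$F_0=F_1+hG$ with $G$ general of degree $d-1$. The zero scheme of $F_0$ is smooth
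away from $X$ by Bertini's theorem, and it is smooth at the smooth points of $C$.
At the finitely many singular points of $C$ we have $dF_0=dF_1+G\,dh\ne0$, because
$dh\neq0$ and $G$ is general. So $F_0\in W$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Proposition \ref{stab}]
Form $W'$ and $J'$ for the pair $(F,H)$ as in Lemma \ref{key}. The set $U\cap W'$
contains $F$ and is open in an affine space. Over it, $\pi$ is an \'etale covering,
which is the disjoint union of the constant section $H$ and an open subset of $J'$.
This open subset is smooth of pure dimension $\dim W'$, so it is connected by Lemma
\ref{key}. Hence loops in $U\cap W'$ fix $(F,H)$ and act transitively on the other
points of $\pi^{-1}(F)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{transp}]
Take $(F_0,H_0)$ as in Lemma \ref{exist}, and form $W'$ and $J'$ for this pair.
Since $\pi$ is finite, $\dim J'\le\dim W'$. By Lemma \ref{key}, the points of $J'$
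whose curve fails to be integral and nodal lie in a subset of dimension less than
$\dim W'$. Replace $F_0$ by a general point of $W'$. Then every rational hyperplane
section of $S_{F_0}$ other than $S_{F_0}\cap H_0$ is integral and nodal.

Let $\Delta\subset W$ be a small ball centred at $F_0$. As $\pi$ is finite, Lemma
\ref{local} shows that $\pi^{-1}(\Delta)$ is a disjoint union of copies of $\Delta$
and one neighbourhood
\[
V\cong\{(F,c)\in\Delta\times\mathbb C\mid P(F,c)=0\}
\]
of $(F_0,H_0)$. Admissibility is open, so we may assume that all points of $V$ are
admissible.

Since $P$ is irreducible, its discriminant is not identically zero. So $V$
restricts to a covering of degree $2$ of the connected set $\Delta\cap U$. If this
covering were trivial, the two roots of $P$ would be bounded holomorphic functions
on $\Delta\cap U$. They would extend to $\Delta$ by Riemann's extension theorem,
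and $P$ would factor. Hence some loop in $\Delta\cap U$ exchanges the two sheets of
$V$. This loop fixes all the other sheets of $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $F$ as in Proposition \ref{transp}. Number the points of $\pi^{-1}(F)$ so that
the point $1$ is admissible and $(1\ 2)\in\Pi_g$. By Proposition \ref{stab}, for
each $j\ge2$ there is a $\tau\in\Pi_g$ with $\tau(1)=1$ and $\tau(2)=j$. Then
$(1\ j)=\tau\,(1\ 2)\,\tau^{-1}$ lies in $\Pi_g$. These transpositions generate the
symmetric group, so $\Pi_g=\Gamma_g=S_{n_g}$, where $n_3=3200$ and $n_4=25650$.
\end{proof}

\end{document}
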